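# Strong unique continuation for fractional powers of rough elliptic operators with critical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a second-order elliptic operator with Lipschitz, or even log-Lipschitz, coefficients in dimension $n$. Let $0<s<1$ and $n>2s$. We prove strong unique continuation for $L^su=Vu$ when $V$ is the sum of an $L^{n/2s}$ potential and a Hardy potential of any size. For $V\in L^{n/2s}_{\rm loc}$ we also prove unique continuation from sets of positive measure. It follows that one measurement determines such a potential in the fractional Calderón problem. The proof combines a constant-coefficient Carleman estimate on very small balls with Rüland's method of passing from the normal Taylor series of the extension to the wave kernel.

## 1. Introduction

### 1.1. Results

Let $M$ be a connected smooth $n$-manifold without boundary, not necessarily compact or complete. Let $g$ be a Riemannian metric and $\mu$ a measure with positive density. We assume that, in charts, $g$ and the density are locally log-Lipschitz, that is, they have modulus of continuity $C\omega$ with
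$$\omega(r)=r\log(1/r).$$
Locally Lipschitz coefficients are a special case. Let $0\le Q\in L^\infty_{\rm loc}(M)$ and
$$\mathcal E(u,v)=\int_M\big(g(\nabla u,\nabla\bar v)+Qu\bar v\big)\,d\mu .$$
As form domain take any subspace of $\{u\in L^2(\mu)\cap H^1_{\rm loc}:\mathcal E(u,u)<\infty\}$ that contains $C_c^\infty(M)$ and is closed in the form norm. Let $L\ge0$ be the associated self-adjoint operator. Examples are $-\operatorname{div}(A\nabla)$ and $1-\Delta$ on $\mathbb R^n$, their Dirichlet and Neumann realizations on domains, and Laplace–Beltrami operators.

Throughout, $0<s<1$ and $n>2s$. The second condition is automatic for $n\ge2$. For $u\in D(L^{s/2})$, we say that $L^su=Vu$ in an open set $\Omega$ if $Vu\in L^1_{\rm loc}(\Omega)$ and
$$(L^{s/2}u,L^{s/2}\phi)=\int Vu\bar\phi\,d\mu\qquad\text{for all }\phi\in C_c^\infty(\Omega).$$
Functions and potentials may be complex, so this covers the inequality $|L^su|\le|Vu|$. We write $O(r^\infty)$ for a quantity that is $O(r^k)$ as $r\to0$ for every $k$.

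**Theorem 1.** *Let $u\in D(L^{s/2})$ solve $L^su=Vu$ in an open set $\Omega\subset M$. Then $u=0$ on $M$ in each of the following cases.*

*(a) In a chart around some $x_0\in\Omega$ we have $\|u\|_{L^2(B_r(x_0))}=O(r^\infty)$ and*
$$|V(x)|\le V_0(x)+\Lambda|x-x_0|^{-2s},\qquad V_0\in L^{n/2s},\quad 0\le\Lambda<\infty .$$

*(b) $V\in L^{n/2s}_{\rm loc}(\Omega)$, and $u$ vanishes on a subset of $\Omega$ of positive measure.*

**Corollary 2 (one measurement).** *Let $V_1,V_2\in L^{n/2s}_{\rm loc}(\Omega)$, and let $u_j\in D(L^{s/2})$ solve $L^su_j=V_ju_j$ in $\Omega$, with $u_1\not\equiv0$. If $u_1=u_2$ and $L^su_1=L^su_2$ in a nonempty open set $O\subset M\setminus\overline\Omega$, then $V_1=V_2$ a.e. in $\Omega$.*

Section 7 shows that the exponents $n/2s$ and $2s$ in (a) are optimal. For $n\ge3$, log-Lipschitz continuity cannot be replaced by Hölder continuity of every order below one.

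### 1.2. Previous results and what is new

For $s=1$, strong unique continuation with $V\in L^{n/2}$ is due to Jerison and Kenig [JK] for the Laplacian, and to Koch and Tataru [KT] for Lipschitz coefficients. For $0<s<1$, the best results we know are the following.

* **Constant coefficients.** Fall and Felli [FF] treated differentiable potentials of Hardy type. Rüland [R15] treated rough potentials, including bounded ones when $s\ge1/4$. Seo [Se] obtained weak unique continuation at the critical scale. Recently Prasad [P] proved strong unique continuation for $(-\Delta)^s$ with $V\in L^{n/2s}_{\rm loc}$, for all $s\in(0,1)$.
* **Variable coefficients.** After [R15] and Yu [Y], García-Ferrero and Rüland [GR, Theorem 3] treated Lipschitz coefficients. They assume $|V|\le\Lambda|x|^{-2s}$ if $s>1/2$, the same bound with small $\Lambda$ if $s=1/2$, and $|V|\le C|x|^{-2s+\epsilon}$ if $1/4<s<1/2$. They leave rough potentials with $s<1/4$ open [GR, Remark 1.1].
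* **Sets of positive measure and one measurement.** Ghosh, Rüland, Salo and Uhlmann [GRSU] proved (b) and Corollary 2 for $L=-\Delta$, bounded $V$ and $s\ge1/4$. For $s<1/4$ their inverse result requires continuous $V$. See [FF] for (b) with differentiable potentials, and [GR] for variable coefficients with bounded potentials. Rüland and Salo [RS] recovered $L^{n/2s}$ potentials from infinitely many measurements.

Thus the case $L=-\Delta$, $\Lambda=0$ of (a) is Prasad's theorem. To our knowledge, the following are new.

1. Part (a) for variable coefficients and $L^{n/2s}$ potentials. This is the fractional counterpart of the Koch–Tataru theorem without gradient terms. For $s<1/4$ the variable-coefficient result is new even for bounded $V$.
2. Hardy bounds of arbitrary size for $s\le1/2$, with no regularity or structure imposed on $V$. This is new even for $L=-\Delta$.
3. Part (b) and Corollary 2 for all $s$ and critical potentials. This removes both the restriction $s\ge1/4$ and the boundedness assumption from [GRSU].

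### 1.3. Method

To recover a metric from fractional data, Rüland [R23] expands the extension in the normal variable away from the support of the data. She identifies the Taylor coefficients as moments, and she links the Poisson kernel directly to the wave kernel. The moment argument goes back to [FGKU]. We use these ideas at a single point, with quantitative decay in place of a support condition.

A Carleman estimate for the *constant-coefficient* extension, with weight $|X|^{-\tau}$, absorbs the variable coefficients on a ball of radius $R$ as long as $\tau\omega(R)$ is small. Since the ball shrinks as $\tau\to\infty$, this does not give $u=0$. It does give decay of order $e^{-c/\omega(r)}$. By finite propagation speed, the wave $\cos(t\sqrt L)u$ inherits this decay, which is just enough for a quasi-analytic moment argument. We conclude that the extension vanishes to infinite order at an *interior* point, where $V$ no longer appears.

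The Carleman estimate combines spectral gaps with bounds for spherical harmonics, as in Jerison [J]. It uses norms adapted to the conjugated symbol, as in [HT, H]. The blow-up in Section 4 follows [R15, GRSU]. A moment condition also appears in Grube's conditional unique continuation theorem for the fractional $p$-Laplacian [Gr].

The only unique continuation theorem we use is local and has no potential.

**(UC)** *Let $\mathbf B$ be real, symmetric and uniformly elliptic on a ball, and let $v$ be a weak solution of $\operatorname{div}(\mathbf B\nabla v)=0$ that vanishes to infinite order at an interior point. If $\mathbf B$ is Lipschitz* [AKS, GL] *or log-Lipschitz* [Je]*, then $v=0$.*

The preprint [Je] is needed only when the coefficients of $L$ are not Lipschitz.

## 2. Preliminaries

Put
$$\nu=\frac{n-2s}2,\qquad q=\frac{2n}{n-2s},\qquad X=(x,y),\qquad dm=y^{1-2s}\,dx\,dy .$$
Let $B_r=\{|x|<r\}$ and $\mathbb B_r=\{|X|<r,\ y\ge0\}$. We write $\|\cdot\|_{B_r}$ for the norm of $L^2(B_r,dx)$ and $\|\cdot\|_{\mathbb B_r}$ for that of $L^2(\mathbb B_r,dm)$. Sobolev spaces in the half-space are taken with respect to $dm$. A function $F(x)$ is *flat* if $\|F\|_{B_r}=O(r^\infty)$.

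The embedding $H^1(\mathbb B_r)\subset L^2(\mathbb B_r)$ is compact. For compactly supported $W\in H^1$, the trace theorem and the fractional Sobolev and Hardy inequalities give
$$\|W(\cdot,0)\|_{L^q}+\big\||x|^{-s}W(\cdot,0)\big\|_{L^2}\le C\|\nabla W\|_{L^2(dm)}.\tag{2.1}$$

### The extension

For $u\in D(L^{s/2})$ define
$$U(y)=\psi(y\sqrt L)u,\qquad \psi(z)=\frac{2^{1-s}}{\Gamma(s)}z^sK_s(z).$$
This is the extension of [CS, ST]. By the spectral theorem, $U$ is bounded and continuous from $[0,\infty)$ to $L^2(M)$, satisfies $U(0)=u$, and has finite weighted energy. For some $\kappa=\kappa(s)>0$ and all $\Phi\in C_c^\infty(M\times[0,\infty))$,
$$\int_0^\infty\big[(\partial_yU,\partial_y\Phi)+\mathcal E(U,\Phi)\big]y^{1-2s}dy=\kappa\,(L^{s/2}u,L^{s/2}\Phi(\cdot,0)).$$
Basset's integral for $K_s$ gives the Poisson–wave formula of [R23, Section 4]:
$$U(y)=b\,y^{2s}\int_0^\infty\frac{w(t)\,dt}{(t^2+y^2)^{s+1/2}},\qquad w(t)=\cos(t\sqrt L)u,\quad b=\frac{2\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s)}.\tag{2.2}$$

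### Localization

In case (b), let $x_0\in\Omega$ be a density point of $\{u=0\}$ and put $\Lambda=0$, $V_0=|V|$. In both cases take coordinates centered at $x_0$. Write
$$d\mu=\rho\,dx,\qquad A=\rho g^{-1},\qquad \mathbf A=\operatorname{diag}(A,\rho).$$
After a linear change of coordinates and multiplication of $\mu$ by a constant, $\mathbf A(0)=I$. Choose $r_0\le1/10$ so that $\overline{B_{3r_0}}$ lies in the chart and in $\Omega$, and
$$|\mathbf A(x)-I|\le\min\{C\omega(|x|),\tfrac12\}\quad\text{on }B_{2r_0}.\tag{2.3}$$

We consider functions $U\in H^1(\mathbb B_{2r_0})$, with trace $u$, that satisfy
$$\int(\mathbf A\nabla U\cdot\nabla\bar\Phi+\rho QU\bar\Phi)\,dm=\int J\bar\Phi\,dm+\int_{\mathbb R^n}\widetilde Vu\,\bar\Phi(x,0)\,dx\tag{2.4}$$
for all $\Phi\in H^1$ with compact support in $\mathbb B_{2r_0}$. Here $J\in L^2(\mathbb B_{2r_0})$ and
$$|\widetilde V|\le V_0+\Lambda|x|^{-2s},\qquad\|V_0\|_{L^{n/2s}(B_{2r_0})}\le\epsilon_0,$$
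where $\epsilon_0=\epsilon_0(n,s)$ is a small constant.

Our extension satisfies (2.4) with $J=0$ and $\widetilde V=\kappa\rho V$, after we multiply $V_0,\Lambda$ by a constant and shrink $r_0$. The passage from smooth test functions to $H^1$ is justified by (2.1).

Test (2.4) with $\chi^2U$, where $\chi$ is a cutoff, and absorb the $V_0$ term using (2.1). This gives, for $r\le r_0$,
$$\|\nabla U\|_{\mathbb B_r}\le C\Big(r^{-1}\|U\|_{\mathbb B_{2r}}+\|J\|_{\mathbb B_{2r}}+\Lambda^{1/2}\big\||x|^{-s}u\big\|_{B_{2r}}\Big).\tag{2.5}$$

By (2.3), the wave speed in $B_{2r_0}$ is less than $2$. Split $u$ into its parts inside and outside $B_{r+2t}$. By finite propagation speed (the local energy inequality; see also [Si]), the outer part does not contribute to $w(t)$ on $B_r$. Hence
$$\|w(t)\|_{B_r}\le C\|u\|_{B_{r+2t}}\qquad\text{if }r+2t\le r_0.\tag{2.6}$$

## 3. The Carleman estimate

### 3.1. Eigenfunctions on the half-sphere

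Give $S^n_+$ the measure $\theta_{n+1}^{1-2s}d\theta$. Under the projection $\theta=(x,\theta_{n+1})\mapsto x$, this becomes $(1-|x|^2)^{-s}dx$ on the unit ball. The weighted Neumann eigenfunctions are the classical orthogonal polynomials for this weight [DX, §5.2].

Explicitly, $L^2(S^n_+)=\bigoplus_{j\ge0}E_j$, where $E_j$ has eigenvalue $j(j+2\nu)$. The space $E_j$ is the orthogonal sum, over $k+2l=j$, of the spaces
$$E_{j,l}=\big\{P_l^{(-s,\,k+n/2-1)}(2|x|^2-1)\,Y(x)\big\},$$
where $P_l^{(\alpha,\beta)}$ is the Jacobi polynomial and $Y$ ranges over the homogeneous harmonic polynomials of degree $k$ on $\mathbb R^n$.

The trace of $e\in E_{j,l}$ on $S^{n-1}$ is a spherical harmonic of degree $k$. The standard formulas for $P_l^{(\alpha,\beta)}(1)$ and for the norm of $P_l^{(\alpha,\beta)}$ give
$$\frac{\|e\|^2_{L^2(S^{n-1})}}{\|e\|^2_{L^2(S^n_+)}}=\frac{2(j+\nu)}{\Gamma(1-s)^2}\,\frac{\Gamma(l+1-s)}{\Gamma(l+1)}\,\frac{\Gamma(l+k+\frac n2-s)}{\Gamma(l+k+\frac n2)}\le C\frac{(1+j)^{1-s}}{(1+l)^{s}}.\tag{3.1}$$
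The inequality uses $l+k\ge j/2$. Since the ratio is positive, the trace map is injective on $E_j$.

**Lemma 3.** *For $e\in E_j$,*
$$\|e\|_{L^2(S^{n-1})}\le C(1+j)^{\frac{1-s}2}\|e\|_{L^2(S^n_+)},\qquad\|e\|_{L^q(S^{n-1})}\le C(1+j)^{\frac1q}\|e\|_{L^2(S^n_+)}.$$

*Proof.* Write the trace as $\sum_lY_l$, with $Y_l$ of degree $j-2l$. By (3.1),
$$\sum_l(1+l)^s\|Y_l\|_2^2\le C(1+j)^{1-s}\|e\|^2_{L^2(S^n_+)}.\tag{3.2}$$
This gives the first bound. If $n=1$ it also gives the second, because then $l\ge(j-1)/2$ and $1/q=1/2-s$.

Let $n\ge2$ and $q_*=2n/(n-2)\in(2,\infty]$. Sogge's estimate [So] states that
$$\|Y\|_{L^{q_*}(S^{n-1})}\le C(1+k)^{1/q_*}\|Y\|_2$$
for spherical harmonics of degree $k$. For $n=2$ it is trivial.

Let $\Pi_i$ be the orthogonal projection onto the degrees $j-2l$ with $2^i\le1+l<2^{i+1}$. For any sequence $(f_i)$ in $L^2(S^{n-1})$, the triangle inequality, Sogge's estimate and Cauchy–Schwarz give
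$$\Big\|\sum_i\Pi_if_i\Big\|_2\le\sum_i\|f_i\|_2,\qquad\Big\|\sum_i\Pi_if_i\Big\|_{q_*}\le C(1+j)^{1/q_*}\sum_i2^{i/2}\|f_i\|_2 .$$
Note that $1/q=(1-s)/2+s/q_*$. Real interpolation with parameters $(s,2)$ [BL, Theorems 5.3.1 and 5.6.1], together with $L^{q,2}\subset L^q$, yields
$$\Big\|\sum_i\Pi_if_i\Big\|_q\le C(1+j)^{s/q_*}\Big(\sum_i2^{is}\|f_i\|_2^2\Big)^{1/2}.$$
Take $f_i=\Pi_i\sum_lY_l$ and use (3.2). ∎

### 3.2. A trace inequality on the cylinder

Write $X=e^t\theta$ and $\mathcal C=\mathbb R\times S^n_+$. For $v\in H^1(\mathcal C)$, let $\hat v_j(\sigma)$ be the unitary Fourier transform in $t$ of its $E_j$ component. Let
$$\tau\in\mathcal T:=\nu+\tfrac12+\mathbb N_0,\qquad d_j=|j+\nu-\tau-i\sigma|,\qquad D_j=|j+\nu+\tau+i\sigma| .$$
Then $\frac12\le d_j\le D_j\le d_j+2\tau$ and $D_j\ge\tau$. Define
$$[v]^2=\sum_j\int d_jD_j\|\hat v_j\|^2d\sigma,\qquad\|v\|_\tau^2=\tau^2\|v\|^2+\|\nabla_{t,\theta}v\|^2\simeq\sum_j\int D_j^2\|\hat v_j\|^2d\sigma .$$

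**Lemma 4.** *There is $C=C(n,s)$ such that, for all $\tau\in\mathcal T$,*
$$\tau^{-1/2}\|v\|_\tau+\|v\|_{L^q(\partial\mathcal C)}+\tau^{s/4}\|v\|_{L^2(\partial\mathcal C)}\le C[v].$$

*Proof.* The first term is controlled because $D_j\le6\tau d_j$.

For the other two terms, we start from the ordinary trace bounds
$$\|v\|_{L^q(\partial\mathcal C)}+\tau^s\|v\|_{L^2(\partial\mathcal C)}\le C\|v\|_\tau.\tag{3.3}$$
The $L^q$ bound is (2.1) for $|X|^{-\nu}v$, since $\nu q=n$. For the $L^2$ bound, apply
$$|F(0)|^2\le C\int_0^\ell\big(\ell^{2s-2}|F|^2+\ell^{2s}|F'|^2\big)y^{1-2s}dy$$
along meridians, with $\ell=1/(2\tau)\le1$.

In the region $d_j\ge\tau$ we have $D_j\le3d_j$. So (3.3) proves the lemma for the part of $v$ with frequencies $(j,\sigma)$ in this region.

Split the rest of $v$ into pieces $v^\lambda$ with $\lambda\le d_j<\min(2\lambda,\tau)$, where $\lambda\in[\frac12,\tau]$ is dyadic. Each piece involves at most $C\lambda$ values of $j$, all with $1+j\le C\tau$, and only frequencies $|\sigma|\le2\lambda$. Moreover $\|v^\lambda\|\le(\lambda\tau)^{-1/2}[v]$.

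Use Lemma 3, Bernstein's inequality in $t$, and Cauchy–Schwarz in $j$. This gives
$$\|v^\lambda\|_{L^q(\partial\mathcal C)}\le C\tau^{\frac1q}\lambda^{\frac12-\frac1q}\lambda^{\frac12}\|v^\lambda\|\le C(\lambda/\tau)^{\frac12-\frac1q}[v],$$
$$\|v^\lambda\|_{L^2(\partial\mathcal C)}\le C\tau^{\frac{1-s}2}\lambda^{\frac12}\|v^\lambda\|\le C\tau^{-s/2}[v].$$
The first bounds sum geometrically. The second bounds sum to at most $C\tau^{-s/2}\log(2+\tau)[v]\le C\tau^{-s/4}[v]$. ∎

### 3.3. Variable coefficients on small balls

**Proposition 5.** *There are $\delta,C>0$, depending only on $n$, $s$ and the coefficients of $L$, with the following property. Let $U$ solve (2.4), with $\|U\|_{H^1(\mathbb B_r)}=O(r^\infty)$. Suppose that $\tau\in\mathcal T$, $R\le r_0$, $\Lambda\tau^{-s/2}\le\epsilon_0$ and $\tau\omega(R)\le\delta$. Then*
$$\big\||X|^{-\tau}\nabla U\big\|_{\mathbb B_{R/2}}+\big\||x|^{-\tau-s}u\big\|_{B_{R/2}}\le C\tau\Big((R/2)^{-\tau-1}\|U\|_{H^1(\mathbb B_R)}+\big\||X|^{1-\tau}J\big\|_{\mathbb B_R}\Big).$$

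*Proof.* Let $0\le\chi\le1$ be smooth with compact support in $\mathbb B_R\setminus\{0\}$. Put $W=\chi U$ and $v=|X|^{\nu-\tau}W$. For $\phi\in H^1(\mathcal C)$ and $\Phi=|X|^{-\nu-\tau}\phi$, polar coordinates and Plancherel's theorem give
$$\int\nabla W\cdot\nabla\bar\Phi\,dm=\sum_j\int P_j(\sigma)\langle\hat v_j,\hat\phi_j\rangle\,d\sigma,\qquad P_j=(j+\nu)^2-(\tau+i\sigma)^2 .$$
Choose $\hat\phi_j=P_j|P_j|^{-1}\hat v_j$. Since $|P_j|=d_jD_j$, the right side equals $[v]^2$, and $[\phi]=[v]$.

In Euclidean variables, Lemma 4 gives
$$\begin{aligned}\big\||X|^{-\tau}\nabla W\big\|_{L^2(dm)}+\tau\big\||X|^{-\tau-1}W\big\|_{L^2(dm)}&\le C\tau^{1/2}[v],\\ \big\||x|^{-\tau}W\big\|_{L^q(\mathbb R^n)}+\tau^{s/4}\big\||x|^{-\tau-s}W\big\|_{L^2(\mathbb R^n)}&\le C[v].\end{aligned}\tag{3.4}$$
The same bounds hold for $\Phi$, with $-\tau$ replaced by $\tau$ in the weights.

Testing (2.4) with $\chi\Phi$, we obtain
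$$\begin{aligned}[v]^2={}&\int\big((I-\mathbf A)\nabla W\cdot\nabla\bar\Phi-\rho QW\bar\Phi\big)dm+\int_{\mathbb R^n}\widetilde VW\bar\Phi\,dx\\&+\int\big(U\mathbf A\nabla\chi\cdot\nabla\bar\Phi-\bar\Phi\,\mathbf A\nabla U\cdot\nabla\chi+\chi J\bar\Phi\big)dm .\end{aligned}$$
By (2.3), (3.4) and Hölder's inequality with $2/q+2s/n=1$, the first line is bounded in absolute value by
$$\Big(C\tau\omega(R)+C(n,s)\big(\|V_0\|_{L^{n/2s}(B_R)}+\Lambda\tau^{-s/2}\big)\Big)[v]^2 .$$
This is at most $\frac12[v]^2$ when $\delta$ and $\epsilon_0$ are small. Estimating the second line with the bounds for $\Phi$, we get
$$[v]\le C\tau^{1/2}\Big(\big\||X|^{-\tau}|\nabla\chi|(|U|+|\nabla U|)\big\|_{\mathbb B_R}+\big\||X|^{1-\tau}J\big\|_{\mathbb B_R}\Big).$$

Now take $\chi=0$ on $\mathbb B_\epsilon$ and $\chi=1$ on $\mathbb B_{R/2}\setminus\mathbb B_{2\epsilon}$, with the usual gradient bounds. The contribution of the inner annulus tends to zero as $\epsilon\to0$, because $\|U\|_{H^1(\mathbb B_{2\epsilon})}=O(\epsilon^\infty)$. The claim follows from (3.4). ∎

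We also need a uniform estimate for flat functions. Write $D(L^\infty)=\bigcap_kD(L^k)$.

**Lemma 6.** *Let $F\in D(L^\infty)$, and suppose that $L^kF$ is flat for every $k\ge0$. Then for all $i\ge0$ and $r\le r_0$,*
$$\|F\|_{B_r}\le C_i\,r^i\sum_{k=0}^{n+i}\|L^kF\|_{L^2(M)},$$
*where $C_i$ does not depend on $F$.*

*Proof.* Put $\gamma_i=\frac{n-1}2+i$ and $N_i(F)=\||x|^{-\gamma_i}F\|_{B_{r_0}}$. Since $\gamma_0<n/2$, the standard interior $L^p$ bootstrap for divergence-form equations gives
$$N_0(F)\le C\|F\|_{L^\infty(B_{r_0})}\le C\sum_{k=0}^n\|L^kF\|_{L^2(M)}.$$

The function $(x,y)\mapsto F(x)$ solves (2.4) with $\widetilde V=0$, $\Lambda=0$ and $J=\rho LF$. By (2.5), its $H^1(\mathbb B_r)$ norm is $O(r^\infty)$. For $i\ge1$, apply Proposition 5 to it with $\tau=\gamma_i-s\in\mathcal T$ and a fixed admissible radius $R=R_i$.

Since $\gamma_{i-1}\ge\max(0,\tau-1)$, we have $|X|^{1-\tau}\le|x|^{-\gamma_{i-1}}$ on $\mathbb B_R$. Also $\mathcal E(F,F)\le\|F\|\,\|LF\|$, and the weight in $N_i$ is bounded outside $B_{R/2}$. Therefore
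$$N_i(F)\le C_i\big(N_{i-1}(LF)+\|F\|_{L^2(M)}+\|LF\|_{L^2(M)}\big).$$
Iterate this, and use $\|F\|_{B_r}\le r^iN_i(F)$. ∎

## 4. Nearly exponential decay

From now on, $u$ is as in Theorem 1 and $U$ is its extension.

**Lemma 7.** *In both cases (a) and (b), $\|U\|_{H^1(\mathbb B_r)}=O(r^\infty)$.*

*Proof.* In case (a), summing over dyadic annuli shows that $|x|^{-s}u$ is flat. In case (b), $\Lambda=0$. By (2.5), it therefore suffices to prove that $H(r):=\|U\|_{\mathbb B_r}$ is $O(r^\infty)$.

Suppose not. Since $H$ is monotone, the sequence $2^{kK}H(2^{-k}r_0)$ is unbounded for some $K$. Take the indices at which it exceeds $1$ and all its earlier values. We obtain radii $r_k\to0$ with
$$H(4r_k)\le4^KH(r_k),\qquad H(r_k)\ge r_k^K .$$
Let $U_k(X)=r_k^{\nu+1}U(r_kX)/H(r_k)$, with trace $u_k$. Then $\|U_k\|_{\mathbb B_1}=1$ and $\|U_k\|_{\mathbb B_4}\le4^K$. In case (a), the lower bound on $H(r_k)$ also gives
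$$\big\||x|^{-s}u_k\big\|_{B_4}\to0.\tag{4.1}$$

By (2.5), $U_k$ is bounded in $H^1(\mathbb B_2)$. By (2.1), $u_k$ is bounded in $L^q(B_1)$. A subsequence of $U_k$ converges weakly in $H^1(\mathbb B_2)$ and strongly in $L^2(\mathbb B_2)$ to some $U_\infty$ with $\|U_\infty\|_{\mathbb B_1}=1$.

The trace of $U_\infty$ vanishes on $B_1$. In case (a) this follows from (4.1). In case (b), the origin is a density point of $\{u=0\}$, so
$$\|u_k\|_{B_1}\le\|u_k\|_{L^q(B_1)}\,\big|\{u_k\ne0\}\cap B_1\big|^{s/n}\to0 .$$

For a test function $\Phi$ supported in $\mathbb B_1$, the boundary term in the rescaled equation is at most
$$\|V_0\|_{L^{n/2s}(B_{r_k})}\|u_k\|_{L^q(B_1)}\|\Phi\|_{L^q(B_1)}+\Lambda\big\||x|^{-s}u_k\big\|_{B_1}\big\||x|^{-s}\Phi\big\|_{B_1},$$
which tends to zero. The $Q$ term carries a factor $r_k^2$, and $\mathbf A(r_k\,\cdot)\to I$ uniformly. Hence $\int\nabla U_\infty\cdot\nabla\bar\Phi\,dm=0$.

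Thus the $E_j$ component of $U_\infty$ solves an Euler equation with solutions $|X|^j$ and $|X|^{-j-2\nu}$. The second has infinite energy. Therefore
$$U_\infty=\sum_j|X|^je_j(\theta),\qquad e_j\in E_j,\qquad\sum_j\frac{\|e_j\|^2}{2j+2\nu+2}=1 .$$
The series converges in $H^1(\mathbb B_{1/2})$. Its trace is a power series in $|x|$ with coefficients $e_j|_{S^{n-1}}$, so all these coefficients vanish. Since the trace is injective on $E_j$, we get $U_\infty=0$, a contradiction. ∎

Put
$$p(\xi)=\frac{\xi}{\log(2+\xi)},\qquad\xi\ge0 .$$
This function is increasing, $p(\xi/3)\ge p(\xi)/3$, and $p(1/r)\simeq1/\omega(r)$ for $r\le r_0$. Constants may now depend on $u$ and $V$, but never on $r$.

**Proposition 8.** *There are $C,c_0>0$ such that, for $0<r\le r_0$ and $t\ge0$,*
$$\sup_{0\le y\le r}\|U(y)\|_{B_r}\le Ce^{-c_0p(1/r)},\qquad\|w(t)\|_{B_r}\le Ce^{-c_0p(1/\max(r,t))}.\tag{4.2}$$

*Proof.* For the first bound we may assume that $r$ is small. Let $R=8r$, and let $\tau$ be the largest element of $\mathcal T$ with $\tau\omega(R)\le\delta$. Then $\tau\simeq p(1/r)$, and $\Lambda\tau^{-s/2}\le\epsilon_0$ for small $r$. Lemma 7 and Proposition 5 give
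$$\|\nabla U\|_{\mathbb B_{2r}}+\|u\|_{B_{2r}}\le C\tau(R/4)^\tau(R/2)^{-\tau-1}\le Ce^{-cp(1/r)} .$$
For $y\le r$, Cauchy–Schwarz gives $\|U(y)-u\|_{B_r}\le Cy^s\|\nabla U\|_{\mathbb B_{2r}}$. This proves the first bound.

The second bound follows from the first and (2.6) if $3\max(r,t)\le r_0$. Otherwise it follows from $\|w(t)\|_{L^2(M)}\le\|u\|_{L^2(M)}$. ∎

## 5. From the normal Taylor series to the wave

We use the two-constants theorem in the following form.

**(TC)** *Let $D$ be an open disc, $I\subset D$ a nondegenerate compact segment, and $K\subset D$ a compact set. There is $\vartheta\in(0,1)$, invariant under translation and dilation of this configuration, with the following property. If $\Psi$ is holomorphic with values in a Hilbert space, $\|\Psi\|\le1$ on $D$, and $\|\Psi\|\le\epsilon\le 1$ on $I$, then $\|\Psi\|\le\epsilon^\vartheta$ on $K$.*

For $\xi>0$ and $z\in\mathbb C$ define
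$$f(\xi)=\xi^{2s-1}w(1/\xi),\qquad G_R(z)=\int_0^R\cos(z\xi)f(\xi)\,d\xi .$$
By (4.2),
$$\|f(\xi)\|_{B_r}\le C\xi^{2s-1}e^{-c_0p(\xi)}\qquad\text{for }0<\xi\le1/r.\tag{5.1}$$

**Lemma 9.** *For every $T>0$, $\ \sup_{z\in[-T,T]}\|G_{1/r}(z)\|_{B_r}=O(r^\infty)$.*

*Proof.* All functions in this proof are regarded as taking values in $L^2(B_r)$.

*Step 1: the moments are small.* The function
$$\Psi_r(y)=\int_r^\infty(t^2+y^2)^{-s-1/2}w(t)\,dt$$
is holomorphic for $|y|<r$, with Taylor series
$$\Psi_r(y)=\sum_{j\ge0}\binom{-s-\frac12}{j}a_jy^{2j},\qquad a_j=\int_r^\infty t^{-2s-1-2j}w(t)\,dt=\int_0^{1/r}\xi^{2j}f(\xi)\,d\xi .$$
For $|y|\le r/2$, (4.2) gives
$$\|\Psi_r(y)\|_{B_r}\le C\int_0^\infty t^{-2s-1}e^{-c_0p(1/t)}dt\le C .$$
For real $y\in[r/8,r/4]$, formula (2.2) gives
$$\Psi_r(y)=b^{-1}y^{-2s}U(y)-\int_0^r(t^2+y^2)^{-s-1/2}w(t)\,dt .$$
By (4.2), the norm of this expression is at most $Cr^{-2s}e^{-c_0p(1/r)}$.

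By (TC), there is $c_1>0$ such that $\|\Psi_r(y)\|_{B_r}\le Ce^{-c_1p(1/r)}$ for all complex $|y|\le r/4$. Since $\big|\binom{-s-1/2}j\big|\ge2^{-j}$, Cauchy's estimates yield
$$\|a_j\|_{B_r}\le C(6/r)^{2j}e^{-c_1p(1/r)}.$$
Summing the series $G_{1/r}(z)=\sum_j(-1)^ja_jz^{2j}/(2j)!$, we obtain
$$\|G_{1/r}(z)\|_{B_r}\le Ce^{6|z|/r-c_1p(1/r)}.\tag{5.2}$$

*Step 2: propagation of smallness.* Let $c_2=\min(c_0/8,c_1/12)$ and $h_R=c_2/\log(2+R)$. From (5.2),
$$\|G_{1/r}(z)\|_{B_r}\le Ce^{-r^{-1/2}}\qquad\text{for }|z|\le h_{1/r}.\tag{5.3}$$
Let $2\le R\le1/r$. For $\xi\le R$ we have $4h_R\xi\le c_0p(\xi)/2$. So (5.1) gives
$$\|G_R(z)\|_{B_r}\le C\quad(|\operatorname{Im}z|\le4h_R),\qquad\|G_R(z)-G_{1/r}(z)\|_{B_r}\le Ce^{-\sqrt R}\quad(z\in\mathbb R).\tag{5.4}$$

Let $\vartheta$ be the exponent in (TC) for $D=\{|z|<4\}$, $I=[-1,1]$ and $K=[-2,2]$. Define the fixed length $\ell=c_2/(8\log(1/\vartheta))$. We claim that, for real $z_0$,
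$$\sup_{[z_0-h_R,\,z_0+h_R]}\|G_{1/r}\|_{B_r}\le C_1e^{-R^{1/2}}\quad\Longrightarrow\quad\sup_{[z_0,\,z_0+2\ell]}\|G_{1/r}\|_{B_r}\le C_2e^{-R^{1/8}},\tag{5.5}$$
where $C_2$ depends on $C_1$ but not on $r$, $R$ or $z_0$.

To prove this, note that by (5.4) the function $G_R/(C_1+C)$ has norm at most $1$ on the strip $|\operatorname{Im}z|\le4h_R$. On the initial interval its norm is at most $e^{-\sqrt R}$. Apply (TC) successively on the discs of radius $4h_R$ centered at $z_0,\ z_0+h_R,\ z_0+2h_R,\dots$ After $N=\lceil2\ell/h_R\rceil$ steps we have the bound $\exp(-\vartheta^N\sqrt R)$ on $[z_0,z_0+2\ell]$. The choice of $\ell$ gives $\vartheta^N\ge\vartheta(2+R)^{-1/4}$. Returning to $G_{1/r}$ by (5.4) proves (5.5).

Fix $k$, and apply (5.5) with $z_0=i\ell$ and $R=R_i=r^{-4^{-i}}$ for $i=0,\dots,k-1$. For $i=0$ the hypothesis is (5.3). For small $r$, all $R_i\ge2$ and all $h_{R_i}\le\ell$. Since $R_{i+1}^{1/2}=R_i^{1/8}$, each conclusion supplies the next hypothesis. Hence
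$$\sup_{[0,k\ell]}\|G_{1/r}\|_{B_r}\le C_k\exp\big(-r^{-4^{-k}/2}\big)=O(r^\infty).$$
Since $G_{1/r}$ is even and $k$ is arbitrary, the lemma follows. ∎

**Proposition 10.** $\ \sup_{1\le y\le2}\|U(y)\|_{B_r}=O(r^\infty)$.

*Proof.* For an even Schwartz function $\eta$ put
$$\varphi_\eta(t)=t^{-2s-1}\eta(1/t),\qquad S\eta=\int_0^\infty\eta(\xi)f(\xi)\,d\xi=\int_0^\infty\varphi_\eta(t)w(t)\,dt\in L^2(M).$$
Every derivative of $\varphi_\eta$ tends to zero at $0$ and at $\infty$, and its $L^1$ norm is bounded by Schwartz seminorms of $\eta$. Integrating by parts in the spectral representation gives $S\eta\in D(L^\infty)$ and
$$L^kS\eta=(-1)^k\int_0^\infty\varphi_\eta^{(2k)}(t)w(t)\,dt=(-1)^kS(\mathcal D^k\eta),\qquad\mathcal D=\big(\xi^2\partial_\xi+(2s+1)\xi\big)^2.\tag{5.6}$$

Suppose first that $\hat\eta$ has compact support. Then $\eta(\xi)=\int\beta(z)\cos(z\xi)\,dz$ with $\beta\in C_c^\infty(\mathbb R)$, and
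$$S\eta=\int\beta(z)G_{1/r}(z)\,dz+\int_{1/r}^\infty\eta(\xi)f(\xi)\,d\xi .$$
The first term is $O(r^\infty)$ in $L^2(B_r)$ by Lemma 9. So is the second, because $\eta$ decays rapidly and $\|f(\xi)\|_{L^2(M)}\le\xi^{2s-1}\|u\|_{L^2(M)}$. Thus $S\eta$ is flat.

The operator $\mathcal D$ preserves the class of even Schwartz functions with compactly supported Fourier transform. By (5.6), every $L^kS\eta$ is therefore flat. Lemma 6 now gives
$$\|S\eta\|_{B_r}\le C_i\,r^i\sum_{k=0}^{n+i}\big\|\varphi_\eta^{(2k)}\big\|_{L^1(0,\infty)},\tag{5.7}$$
with $C_i$ independent of $\eta$. Both sides are continuous in the Schwartz topology. By density, (5.7) holds for every even Schwartz function $\eta$.

Let $0\le\zeta\le1$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For $y\in[1,2]$ and $\epsilon=r^{1/4}$ take
$$\eta(\xi)=b\,y^{2s}(1+y^2\xi^2)^{-s-1/2}\,\zeta\big(1/(\epsilon|\xi|)\big).$$
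This function is even, smooth and compactly supported, and
$$\varphi_\eta(t)=b\,y^{2s}(t^2+y^2)^{-s-1/2}\zeta(t/\epsilon).$$
Thus $\|\varphi_\eta^{(2k)}\|_{L^1}\le C_k\epsilon^{-2k}$, uniformly in $y$. By (5.7), $\|S\eta\|_{B_r}\le C_ir^{(i-n)/2}$ for every $i$. Finally, (2.2) and (4.2) give
$$\|U(y)-S\eta\|_{B_r}\le C\int_0^{2\epsilon}\|w(t)\|_{B_r}\,dt\le Ce^{-c_0p(1/(2\epsilon))}=O(r^\infty).\qquad∎$$

## 6. Proofs of the main results

*Proof of Theorem 1.* By Proposition 10, $U$ vanishes to infinite order at the interior point $(x_0,3/2)$ of $M\times(0,\infty)$. In every chart it solves
$$\operatorname{div}(y^{1-2s}\mathbf A\nabla U)=y^{1-2s}\rho QU\qquad(y>0).$$

We remove $Q$ locally. On a small coordinate ball in $M$, let $a$ solve $\operatorname{div}(A\nabla a)=\rho Qa$ with boundary value $1$. Then $a>0$ by the maximum principle and Harnack's inequality. Also $a\in C^1$ in the interior, because $A$ is Hölder continuous. The quotient $U/a$ solves
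$$\operatorname{div}\big(y^{1-2s}a^2\mathbf A\nabla(U/a)\big)=0 .$$
The coefficients of this equation are locally log-Lipschitz in $\{y>0\}$. They are locally Lipschitz if those of $L$ are.

Apply (UC) to the real and imaginary parts. It shows that the set of points near which $U$ vanishes is nonempty and closed in $M\times(0,\infty)$. This set is also open, so $U=0$ by connectedness. Letting $y\to0$ gives $u=0$. ∎

*Proof of Corollary 2.* Apply Theorem 1(a) to $u_1-u_2$ in $O$, with $V=0$. It gives $u_1=u_2$ on $M$, and hence $(V_1-V_2)u_1=0$ a.e. in $\Omega$. By Theorem 1(b), $u_1\ne0$ a.e. in $\Omega$. ∎

## 7. Sharpness

**The coefficients.** For $n\ge3$, Filonov [Fi] constructed a uniformly elliptic matrix $A$, Hölder continuous of every order below one, for which $L=-\operatorname{div}(A\nabla)$ has a nonzero compactly supported eigenfunction $u$. If $Lu=\lambda u$, then $L^su=\lambda^su$. So both parts of Theorem 1 fail for such coefficients, even with constant $V$.

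**The potential.** The following example adapts Stieltjes' log-normal example for the moment problem.

**Proposition 11.** *There is a complex Schwartz function $u$ on $\mathbb R^n$, flat at $0$ and nonzero elsewhere, such that*
$$|(-\Delta)^su(x)|\le C|x|^{-2s}\big(1+\big|\log|x|\big|\big)^{2s}|u(x)|\qquad(0<|x|<1).$$
*Hence Theorem 1(a) fails if $L^{n/2s}$ is replaced by $L^p$ with $p<n/2s$, or if $|x|^{-2s}$ is replaced by $|x|^{-2s-\epsilon}$ with $\epsilon>0$.*

*Proof.* Put $t=\log|x|$ and
$$u(x)=\frac1i\int_{\operatorname{Re}z=0}e^{(z-i)^2}\sin\big(\pi(\tfrac z2-s)\big)e^{zt}\,dz .$$
With $F(t)=\sqrt\pi\,e^{it-t^2/4}$, the Gaussian integral gives
$$u=\frac1{2i}\Big(e^{-i\pi s}F(t+\tfrac{i\pi}2)-e^{i\pi s}F(t-\tfrac{i\pi}2)\Big).$$
The moduli of the two terms are constant multiples of $e^{-t^2/4}$, in the ratio $e^{-\pi}$. Thus $|u|\simeq e^{-t^2/4}$. The formula also shows that $u$ is a Schwartz function and is flat at $0$.

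For $x\ne0$ and $-n<\operatorname{Re}z<2s$ we have the classical formula
$$(-\Delta)^s|x|^z=4^s\frac{\Gamma(\frac{n+z}2)\Gamma(s-\frac z2)}{\Gamma(\frac{n+z}2-s)\Gamma(-\frac z2)}|x|^{z-2s}.$$
Apply it under the integral, which the Gaussian factor justifies, and use the reflection formula for $\Gamma$. We obtain
$$(-\Delta)^su=\frac{4^s|x|^{-2s}}i\int_{\operatorname{Re}z=0}e^{(z-i)^2+zt}\sin\big(\tfrac{\pi z}2\big)\frac{\Gamma(\frac{n+z}2)\Gamma(1+\frac z2)}{\Gamma(\frac{n+z}2-s)\Gamma(1+\frac z2-s)}\,dz .$$
The quotient of Gamma functions is holomorphic and $O((1+|z|)^{2s})$ in $\operatorname{Re}z\ge0$. For $t<0$, shift the contour to $z=-t/2+i\sigma$. There the integrand is at most
$$Ce^{-t^2/4}\,e^{-(\sigma-1)^2+\pi|\sigma|/2}\,(1+|t|+|\sigma|)^{2s}.$$
Integrating in $\sigma$ proves the claim. ∎
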